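\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\begin{document}
\begin{center}
{\Large\bf Sharp step-size thresholds and a limit law\\[2pt]
in tracking a simple two-body dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\begin{center}{\bf Abstract}\end{center}
Symplectic simulations of the potential $q_1^2q_2^2/2$ are known to depend erratically on the step size $h$. We derive the law of this dependence for real splitting methods of any order, when the orbit starts at a large distance $L$ from the origin. At the first adiabatic transition the numerical solution is an explicit combination of Bessel functions. For the third-order methods of Ruth and Suzuki, $n$ transitions are tracked when $h\ll\min(L^{-(n+2)/2},L^{-(2n+1)/3})$, and this is sharp for most $L$. Above the threshold, a randomly chosen step size turns the ratios of successive excursion lengths into independent random variables, with an explicit limit law that does not depend on the integrator.
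\end{small}
\bigskip

Symplectic integrators are trusted in molecular simulation because they keep energies and adiabatic invariants nearly constant. Whether they follow a given trajectory through a breakdown of adiabaticity is a separate question. A simple test is
\begin{equation}\label{H}
H=\tfrac12(p_1^2+p_2^2)+V,\quad V=\tfrac12q_1^2q_2^2,\qquad
(q_1,q_2,p_1,p_2)|_{t=0}=(L,2/L,0,0).
\end{equation}
The particle slides along a narrow channel while $q_2$ oscillates with frequency $|q_1|$, and it passes the origin at $t\approx L$. Umeno \cite{U} integrated (\ref{H}) for $L=1000$ with the third-order methods of Ruth \cite{Ru} and Suzuki \cite{Su}. He observed that $q_2(1000)$ varies erratically with the step size $h$, for both methods, unless $h\lesssim10^{-4}$.

The closest rigorous results are those of Reich \cite{Re}, on adiabatic invariants under symplectic discretization, and of Hairer and Lubich \cite{HL}, who prove near-conservation of a modified action and energy for the leap-frog method with a solution-dependent high frequency. They concern frequencies that stay large, whereas the frequency in (\ref{H}) passes through zero and the outcome depends on the fast phase. For a linear oscillator with a prescribed vanishing frequency, the Bessel connection formula used below is known; Dodonov and Dodonov \cite{DD} give it and note that repeated passages look stochastic. The idea that a jump of the action randomizes the next phase is familiar from passage through resonances \cite{NV}.

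In this paper we determine the numerical solution at the first transition, find the step size needed for any fixed number of transitions, and prove a limit law for larger steps. To our knowledge these results are new. They hold as $L\to\infty$, in exact arithmetic.

We consider any method of order $r\ge1$ of the form
\begin{equation}
p\leftarrow p-c_ih\nabla V(q),\qquad q\leftarrow q+d_ihp\qquad(i=1,\dots,\ell),
\end{equation}
with real coefficients. Let $M(z)$ be the matrix of one step of size $z$ for $\ddot Y=-Y$. Define the numerical rotation angle $\theta$ and action $\cJ$ by
\[
2\cos\theta(z)=\operatorname{tr}M(z),\qquad \cJ(z)=-\frac{M_{21}(z)}{2\sin\theta(z)} .
\]
Fix $z_0>0$ such that $\theta'>0$ on $[0,z_0]$ and $\theta(z_0)<\pi/2$. The functions $\theta/z$ and $2\cJ$ are even and equal $1+O(z^r)$. Hence
\[
\theta(z)/z=1+az^m+\cdots,\qquad 2\cJ(z)=1+bz^m+\cdots,\qquad(a,b)\ne(0,0),
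\]
with an even $m\ge r$. Put
\[
\delta=hL,\qquad \e=2/L^2,\qquad \Omega(x)=\theta(\delta x)/\delta .
\]
The adiabatic approximation with action $\cJ(\delta)$ and frequency $\Omega$ gives, in scaled units, the following time and phase of the first fall:
\begin{equation}
S(\delta)=\int_0^1\frac{dx}{\sqrt{2\cJ(\delta)(\Omega(1)-\Omega(x))}},\qquad
\Phi(\delta)=\int_0^1\frac{\Omega(x)\,dx}{\sqrt{2\cJ(\delta)(\Omega(1)-\Omega(x))}}.
\end{equation}
The numbers $B_j=\int_0^1x^j(1-x)^{-1/2}dx$ satisfy $\sum_{j=0}^kB_j=2(k+1)B_k-2$. Expanding the integrands therefore gives $S=2+O(\delta^m)$ and
\begin{equation}\label{kappa}
\Phi=\tfrac43+\kappa\delta^m+O(\delta^{m+2}),\qquad
\kappa=-\tfrac23b+a\bigl(2-(m+1)B_{m+1}\bigr).
\end{equation}
The transition is described by the following solution of $w''+\tau^2w=0$:
\[
w_\varphi(\tau)=\sqrt{\tfrac{\pi|\tau|}2}\Bigl[\cos(\varphi+\tfrac\pi8)J_{-1/4}(\tfrac{\tau^2}2)
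-\operatorname{sgn}(\tau)\sin(\varphi-\tfrac\pi8)J_{1/4}(\tfrac{\tau^2}2)\Bigr].
\]
The large-argument expansion of $J_{\pm1/4}$ \cite[\S10.17]{DLMF}, which may be differentiated, yields
\begin{equation}\label{conn}
|\tau|^{1/2}w_\varphi(\tau)=O(\tau^{-2})+
\begin{cases}\cos(\varphi-\tau^2/2),&\tau\to-\infty,\\
\sqrt{g(\varphi)}\cos(f(\varphi)+\tau^2/2),&\tau\to+\infty.\end{cases}
\end{equation}
Here $\sqrt g\,e^{if}=\sqrt2e^{i\varphi}-ie^{-i\varphi}$, so that $g(\varphi)=3-2\sqrt2\sin2\varphi$.

\begin{theorem}
There are $\eta>0$ and a smooth function $\gamma(\delta)=\gamma_r\delta^r+O(\delta^{r+1})$ with the following property. Put
\[
\varphi=\Phi(\delta)/\e+\gamma(\delta),\qquad T_h=LS(\delta)/2,\qquad U=\sqrt{2\cJ(\delta)\Omega(1)} .
\]
Uniformly for $0<\delta\le z_0$ and for grid times with $t-T_h$ in a fixed bounded set, the numerical solution satisfies
\begin{align*}
q_1&=-2U(t-T_h)+O(\e^\eta),\\
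q_2&=2^{3/4}L^{-1/2}\Bigl[\sqrt{2\cJ(\delta)}\,U^{-1/4}\,w_\varphi\bigl(\sqrt{2U}(t-T_h)\bigr)+O(\e^\eta)\Bigr].
\end{align*}
The exact solution satisfies the same formulas with $\delta=0$.
\end{theorem}

In particular, if $\delta^{m+2}/\e\to0$, then $T_h-L\to0$, and at the grid time nearest to $t=L$,
\begin{equation}\label{chirp}
q_2=\frac{2^{3/4}\sqrt\pi}{\Gamma(3/4)\sqrt L}\Bigl[\cos\Bigl(\frac{2L^2}3+\frac\pi8+\frac\kappa2h^mL^{m+2}\Bigr)+o(1)\Bigr].
\end{equation}
In this range the quantity plotted in \cite{U} is thus a cosine of a power of $h$.

For later transitions, let $L_0=L$, and let $L_j$ be the maximum of $|q_1|$ between its $j$th and $(j+1)$th changes of sign. Put $R_j=\theta(hL_{j-1})/\theta(hL_j)$ for the numerical solution and $R_j^0=L_{j-1}/L_j$ for the exact one. When $\delta\to0$, $R_j$ is also asymptotic to $L_{j-1}/L_j$. Define
\[
\Lambda_j(\delta)=(\delta^m/\e+\delta^r)\,\e^{1-j}.
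\]

\begin{theorem}
Assume $\kappa\ne0$, and also $\gamma_r\ne0$ if $m>r$. For every $n$ there is $\delta_n>0$ such that the following hold as $L\to\infty$.

{\rm(a)} If $\Lambda_n(hL)\to0$, then $R_j-R_j^0\to0$ for all $j\le n$.

{\rm(b)} Let $h$ be uniformly distributed on $[h_0,2h_0]$, where $h_0L\le\delta_n$, and let $j\le n$. Suppose that $\Lambda_j(h_0L)\to\infty$, and that $R_1^0,\dots,R_{j-1}^0$ stay in a compact subset of $(3-2\sqrt2,3+2\sqrt2)$. Then $(R_j,\dots,R_n)$ converges in law to independent copies of $g(\varphi)$, with $\varphi$ uniform on the circle.

{\rm(c)} If $L$ is uniform on $[L_*,2L_*]$ and $L_*\to\infty$, then $(R_1^0,\dots,R_n^0)$ also converges in law to independent copies of $g(\varphi)$.
\end{theorem}

In (b) the initial point is fixed, and $h$ is drawn once for the whole run. The condition on the $R_i^0$ is empty for $j=1$. By (c), a suitable compact set excludes only an arbitrarily small fraction of the values of $L$. Since the limit law has no atoms, (a) and (b) show that
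\begin{equation}\label{thr}
h\ll\min\bigl(L^{-1-2n/m},\ L^{-1-2(n-1)/r}\bigr)
\end{equation}
is the sharp condition for tracking $n$ transitions. We verify the assumptions for the leap-frog, Ruth and Suzuki methods after the proofs.

\medskip
For the proofs we use $x=q_1/L$, $p=p_1/2$, $y=Lq_2/2$, $v=p_2/2$ and the time $s=2t/L$. Hamilton's equations become
\[
x'=H_p,\qquad p'=-H_x,\qquad \e y'=H_v,\qquad \e v'=-H_y,
\]
with $H=(p^2+v^2+x^2y^2)/2$ and initial point $(x,p,y,v)=(1,0,1,0)$. One step lasts $\e\delta$. We write $D=\delta\,\partial/\partial\delta$. A large integer $N$ will be chosen later. Implied constants may depend on $N$, but exponents denoted by $C$ or $C_0$ do not.

We first need a backward error analysis that remains valid when $hq_1$ is not small. In the variables
\[
(z,P_1,Q_2,P_2)=(hq_1,h^2p_1,hq_2,h^2p_2)=(\delta x,\delta^2\e p,\delta\e y,\delta^2\e v),
\]
one step is a map $F$ independent of $h$. It fixes every point of the line $P_1=Q_2=P_2=0$. Let $O_j$ denote terms vanishing to order $j$ on this line. Give $z,Q_2$ weight one and $P_1,P_2$ weight two.

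\begin{lemma}
For $N\ge4$ there are $z_N>0$ and a smooth Hamiltonian $G$, polynomial in $(P_1,Q_2,P_2)$, whose time-one map is $F+O_4$ for $|z|\le z_0$ and $F+O_N$ for $|z|\le z_N$. It is even in $(z,P_1)$, even in $(Q_2,P_2)$, and equal to $P_1^2/2$ on $Q_2=P_2=0$. Its Taylor series at the origin is
$\frac12(P_1^2+P_2^2+z^2Q_2^2)$ plus monomials of weight at least $4+r$.
\end{lemma}

\begin{proof}
We adapt the usual formal interpolation of a map by a flow. On $(Q_2,P_2)$ the linearization of $F$ is $\hat M=\operatorname{diag}(1,z)M\operatorname{diag}(1,z^{-1})$, which is polynomial in $z$. It has the analytic logarithm $A(z)=(\theta/\sin\theta)(\hat M-\cos\theta)$. Let $G_2$ be $P_1^2/2$ plus the quadratic Hamiltonian of $A(z)$. Its time-one map is $F+O_2$.

Suppose that the time-one map $F_j$ of $G_2+\dots+G_j$ satisfies $F_j^{-1}F=\mathrm{id}+O_j$. Near the line, this symplectic map has a generating function whose gradient gives its displacement. That function is constant on the line, so it may be taken to be $O_{j+1}$. Let $G^*$ be its homogeneous part of degree $j+1$ in $(P_1,Q_2,P_2)$. Modulo $O_{j+1}$, the displacement is the Hamiltonian vector field of $G^*$.

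Adding a homogeneous term $G_{j+1}$ of the same degree removes this displacement if
\[
\int_0^1G_{j+1}\bigl(z,P_1,e^{tA(z)}(Q_2,P_2)\bigr)\,dt=G^* .
\]
The operator on the left has eigenvalues $\int_0^1e^{ik\theta t}dt$ with $|k|\le j+1$. It therefore has an analytic inverse wherever $(j+1)|\theta|<2\pi$. This defines $G_3,G_4$ for $|z|\le z_0$, and $G_5,\dots,G_N$ near $z=0$. Multiply the latter by an even cutoff equal to one on $|z|\le z_N$.

The recursion has a unique solution in formal power series in $z$. The Baker--Campbell--Hausdorff modified Hamiltonian \cite[Ch.~IX]{HLW} is such a solution. Its corrections are Poisson brackets of at least $r+1$ kinetic and potential energies. They have weight at least $4+r$, have the stated symmetries, and vanish on $Q_2=P_2=0$. The last two properties extend to all $z$ by analyticity of the $G_j$, and survive the cutoff.
\end{proof}

We study the flow of $\tilde H=G/(\delta^4\e^2)$, which is smooth in $\delta$ and equals $H$ at $\delta=0$. By the symmetry $(x,p)\to(-x,-p)$, each excursion may be regarded as lying in $x>0$. There we put
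\[
z=\delta x,\qquad \mu=\e/x^2,\qquad y=x^{-1/2}Y,\qquad v=x^{1/2}Z .
\]
Let $\cS^j$ be the class of functions $\mu^j(f_0+z^rf_1)$, where $f_0$ is smooth in $(\mu,x,p,I,\psi)$ and $f_1$ is smooth in $(z,\mu,x,p,I,\psi)$. Here $\psi$ is an angle, $\mu\ge0$ is small, $x\ge0$ and $p$ are bounded, and $I$ lies in a compact subset of $(0,\infty)$. The class is stable under the total derivative $x\partial_x$ and under $\partial_p,\partial_I,\partial_\psi$. Since $D$ acts as $z\partial_z$, we have $D\cS^j=O(\delta^r\mu^j)$.

\begin{lemma}
For small $\mu$ there are canonical coordinates $(\bar x,\bar p,I,\psi)$ in which, dropping the bars,
\[
\tilde H=\bar H(x,p,I)+x\cS^{N+1},\qquad \bar H=\tfrac12p^2+I\Omega(x)+x\cS^2 .
\]
Moreover $\bar x=x(1+x\cS^2)$ and $(Y,Z)=\sqrt{2I}(\cos\psi,-\sin\psi)+O(\mu+z^r)$, with an error in $\cS^0$.
\end{lemma}

\begin{proof}
A term $k(z)P_1^iQ_2^jP_2^l$ of $G$ contributes
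\[
k(z)\,z^{2i+j+2l-4}\,\mu^{i+j+l-2}\,x^{(j+l)/2}\,p^iY^jZ^l
\]
to $\tilde H$. By Lemma 1, $j+l$ is even and is at least two except in $p^2/2$, and every correction to $H$ contains $z^r$. The terms of order $\mu^0$ are $p^2/2+\Omega I$, where
\[
I=\frac{-M_{21}Y^2+(M_{11}-M_{22})YZ+M_{12}Z^2}{2\sin\theta}.
\]
Choose a smooth matrix $T(z)=\mathrm{Id}+O(z^r)$ of determinant one such that $(Y,Z)=T(z)\sqrt{2I}(\cos\psi,-\sin\psi)$. Up to an exact form,
\[
v\,dy=I\,d\psi+I\lambda(z,\psi)\,dx/x,
\]
with $I\lambda=-YZ/2$ at $z=0$. Hence $(x,\hat p,I,\psi)$ are canonical for $\hat p=p+\e I\lambda/x$, and
\[
\tilde H=\tfrac12\hat p^2+I\Omega+x\mu\,\hat p\,I\lambda_1(z,\psi)+x\cS^2 .
\]
The mean $\bar\lambda_1(z)$ of $\lambda_1$ over $\psi$ is $O(z^r)$. Replace $\psi$ by $\psi-\int_0^z\bar\lambda_1(z')\,dz'/z'$. This adds $\bar\lambda_1$ to $\lambda$ and makes the mean of $\lambda_1$ zero.

Now average successively for $j=1,\dots,N$. The time-one flow of $\e\chi$, with $\chi\in\cS^j$, changes $I,\psi$ by $\cS^j$ and changes $\log x,\hat p$ by $x\cS^{j+1}$. It changes the Hamiltonian by $-\Omega\chi_\psi+x\cS^{j+1}$. Since $\Omega/x=\theta(z)/z$ is an invertible element of $\cS^0$, we can choose $\chi$ to cancel the oscillating part of the term in $x\cS^j$.
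\end{proof}

Put $\xi_*=\e^{-\eta}$ and $x_*=\sqrt\e\,\xi_*$, with a small $\eta$ fixed in the next proof. Let $\Sigma^-$ and $\Sigma^+$ be the incoming and outgoing parts of the section $\bar x=x_*$. On $\Sigma^\mp$ we use the coordinates
\[
E=\tilde H,\qquad I,\qquad \varphi=\psi\pm\xi_*^2/(2U),\qquad\text{where }U=\sqrt{2E}.
\]
Both $E$ and $I$ range over compact subsets of $(0,\infty)$. Call a function $e(E,I,\varphi,\delta)$ \emph{negligible} if
\[
e,\ e_I,\ e_\varphi=O(\e^\eta),\qquad e_E=O(\e^{-1/4}),\qquad De=O(\delta^r\e^\eta).
\]

\begin{lemma}
Up to negligible errors, the passage from $\Sigma^-$ through $x=0$ to $\Sigma^+$ is the map $(E,I,\varphi)\mapsto(E,Ig(\varphi),f(\varphi))$. The crossing occurs a time $x_*/U+O(\e^{3/4})$ after $\Sigma^-$. If $\sqrt\e\,\tau$ is the time since the crossing, then for bounded $\tau$,
\[
x/\sqrt\e=-U\tau+O(\e^\eta),\qquad
\e^{1/4}y=\sqrt{2I}\,U^{-1/4}w_\varphi(\sqrt U\tau)+O(\e^\eta).
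\]
\end{lemma}

\begin{proof}
Put $x=\sqrt\e\,\xi$, $y=\e^{-1/4}u$ and $v=\e^{1/4}\nu$. Then
\[
\tilde H=\tfrac12p^2+\sqrt\e\,\bigl[\tfrac12(\nu^2+\xi^2u^2)+R\bigr].
\]
For $|\xi|,|u|,|\nu|\le2\xi_*$, a term of weight $4+k$ in $G$ contributes $O((\delta\sqrt\e\,\xi_*)^k\xi_*^4)$ to $R$, and $k\ge r$. Thus $R$ and $DR$, with their derivatives up to order two, are $O(\delta^r\sqrt\e\,\xi_*^5)$.

On the energy level, $p=-U+O(\sqrt\e\,\xi_*^4)$. Taking $\xi$ as the independent variable, we obtain
\begin{equation}\label{inner}
\frac{d}{d\xi}(u,\nu)=-U^{-1}(\nu,-\xi^2u)+O(\sqrt\e\,\xi_*^7).
\end{equation}
The perturbation is $O(\sqrt\e\,\xi_*^C)$ in $C^1$, and its $D$-derivative has an extra factor $\delta^r$. By Lemma 2, the sections differ from $|\xi|=\xi_*$ by terms obeying the same bounds.

By (\ref{conn}), the relevant solutions of the linear part of (\ref{inner}) are $O(\xi_*^{1/2})$, and its propagator is $O(\xi_*)$ on an interval of length $O(\xi_*)$. Apply variation of constants to (\ref{inner}) and to its variational equations. The solution stays in the region considered. It differs from the linear solution by $O(\sqrt\e\,\xi_*^{C_0})$ in $C^1$, with an extra factor $\delta^r$ for $D$. The same bound holds for the elapsed time $\tau$. Here $C_0\ge7$ is an absolute constant, and we fix $\eta$ with $(C_0+3)\eta<1/4$.

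On the sections, $(u,\nu)=(|\xi|^{-1/2}Y,|\xi|^{1/2}Z)$. Lemma 2 and (\ref{conn}) identify the linear solution with $\sqrt{2I}\,U^{-1/4}w_\varphi(-\xi/\sqrt U)$, up to a relative error $O(\xi_*^{-2}+(\delta x_*)^r)$. This error is negligible: differentiation in $I$ or $\varphi$ preserves its size, differentiation in $E$ costs at most $\xi_*^2$, and $D$ acts only through $z=\delta x_*$. The second line of (\ref{conn}) then gives the outgoing coordinates.
\end{proof}

Define $X$ by $\Omega(X)=E/I$, and put
\[
\Theta(E,I,\delta)=\int_0^X\frac{\Omega(x)\,dx}{\sqrt{2(E-I\Omega(x))}} .
\]
For $\delta X\le z_0$ this function is smooth, because $\Omega'>0$. It satisfies $D\Theta=O(\delta^m)$ and $\Theta(E,I,0)=\frac{2\sqrt2}3E^{3/2}I^{-2}$.

\begin{lemma}
For large $N$, the excursion from $\Sigma^+$ to $\Sigma^-$ is the map $(E,I,\varphi)\mapsto(E,I,\varphi+2\Theta/\e)$, up to negligible errors. The maximum of $x$ is $X+o(1)$. Between any two times of an excursion or a passage, the flow has derivative $O(\e^{-C})$.
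\end{lemma}

\begin{proof}
Consider first the flow of $\bar H$, which conserves $I$. For $x$ below a small constant $x_1$, solving $\bar H=E$ gives
\[
p=\pm\sqrt{2(E-I\Omega)}+x\cS^2,\qquad \frac{ds}{dx}=\partial_Ep,\qquad \e\frac{d\psi}{dx}=-\partial_Ip ,
\]
with $E$ replacing $p$ as an argument of $\cS^2$. The correction to $p$ contributes $O(\e^{-1}\int_{x_*}^{x_1}\e^2x^{-3}dx)=O(\e^{2\eta})$ to the phase, and $O(\e)$ to the time. For $x\ge x_1$, $\bar H$ is a smooth $O(\e^2)$ perturbation of $p^2/2+I\Omega$. This contributes $O(\e)$ to the phase and $O(\e^2)$ to the time.

Extending the phase integral from $x_*$ to $0$ adds $\xi_*^2/(2U)+O(x_*^3/\e)$ at each end. The main term is exactly the shift in the definition of $\varphi$. Extending the time integral adds $x_*/U+O(x_*^2)$. These error bounds persist under $\partial_E$ and $\partial_I$, and $D$ supplies a factor $\delta^r$. This proves the formula for $\bar H$.

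To restore the remainder, use \emph{arrival coordinates} on $x\ge x_*/2$. These are $I$, $\bar H$, the time the $\bar H$-orbit needs to reach $\Sigma^-$, and its phase on arrival. In them the flow of $\bar H$ is a translation. By the quadratures above, this change of variables and its inverse have derivatives up to order two of size $O(\e^{-C})$. On $x\ge x_1$ the first derivatives are $O(1/\e)$.

Since $\mu=O(\e^{2\eta})$, the remainder $x\cS^{N+1}$ perturbs the translation by a vector field of size $O(\e^{2\eta N-C})$ in $C^1$. Its $D$-derivative has an extra factor $\delta^r$. The time interval is bounded, so for large $N$ Gronwall's inequality makes the effect $O(\e^2)$, with the same derivative bounds. The bound on the derivative of the flow follows from these coordinates and, for a passage, from (\ref{inner}).
\end{proof}

Let $(E,I_{j-1},\varphi_j)$ denote the $j$th arrival at $\Sigma^-$ of the $\tilde H$-orbit through our initial point. At that point $\hat p=O(\e)$, and the first averaging generator is proportional to $\hat p$. Its normal-form coordinates are therefore
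\[
(\bar x,\bar p,I,\psi)=\bigl(1,\ \e p_0(\delta),\ \cJ(\delta),\ \psi_0(\delta)\bigr)+O(\e^2).
\]
Here $p_0,\psi_0$ are smooth and $O(\delta^r)$, and the $D$-derivative of the error is $O(\delta^r\e^2)$. The momentum $\e p_0$ lengthens the fall by $\e p_0/(\cJ\Omega'(1))+O(\e^2)$, at frequency $\Omega(1)/\e$. Define
\begin{equation}\label{gamma}
\gamma(\delta)=\psi_0(\delta)+\frac{\Omega(1)\,p_0(\delta)}{\cJ(\delta)\,\Omega'(1)} .
\end{equation}
The proof of Lemma 4, applied to this half excursion, gives
\begin{equation}\label{first}
\begin{gathered}
\varphi_1=\Phi/\e+\gamma+O(\e^\eta),\qquad D\varphi_1=D\Phi/\e+D\gamma+O(\delta^r\e^\eta),\\
(E,I_0)=(\cJ\Omega(1),\cJ)+O(\e^2),\qquad DE,\ DI_0=O(\delta^m+\delta^r\e^2).
\end{gathered}
\end{equation}
With Lemma 3, it also shows that the first crossing occurs at $s=S(\delta)+O(\e^{3/4})$.

We next compare this flow with the numerical solution. Each passage multiplies $I$ by a factor in $[3-2\sqrt2,3+2\sqrt2]$, up to $o(1)$. Through $n$ passages and the following excursion, $x$ is therefore bounded by a constant depending on $n$. By Lemma 4, the flow has derivative $O(\e^{-C})$ there, with $C$ depending on $n$ but not on $N$.

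Along such orbits $(P_1,Q_2,P_2)=O(\delta\e^{3/4})$. Where $\delta|x|\le z_N$, Lemma 1 bounds the defect of one step by $O(\delta^{N-2}\e^{3N/4-1})$ in the variables $(x,p,y,v)$. There are $O(1/(\e\delta))$ steps. We choose $N$ so large that the sum of the propagated defects is $O(\delta\e^2)$. By induction on the step number, the numerical orbit stays in the region where these bounds hold. Near $x=0$ the error is much smaller than one step, so the two orbits have corresponding changes of sign. Finally we choose $\delta_n$ so small that $\delta|x|\le z_N$ throughout when $\delta\le2\delta_n$.

\begin{proof}[Proof of Theorem 1]
For the flow of $\tilde H$, combine (\ref{first}) with Lemma 3, using $\tau=\sqrt2(t-T_h)+O(\e^{1/4})$, $q_1=\sqrt2\,\xi$ and $q_2=2^{3/4}L^{-1/2}u$. The comparison above transfers the result to the numerical solution, except for steps with $z_N<\delta x\le z_0+o(1)$. We may allow the $o(1)$ because the conditions on $z_0$ are open.

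In those steps both $\delta$ and $x$ are bounded below. There are $O(1/\e)$ of them, and by Lemma 1 each has defect $O(\e^3)$ in $(x,p,y,v)$. Each changes the arrival coordinates by $O(\e^2)$. Together they change $E$, $I_0$, $\varphi_1$ and the crossing time by $O(\e)$, which does not affect the formulas.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By the comparison and Lemmas 3 and 4,
\[
R_j=I_j/I_{j-1}+o(1)=g(\varphi_j)+o(1)
\]
uniformly in $\delta$. So it suffices to study the $\varphi_j$, which are smooth functions of $\delta$.

By (\ref{first}), $D\varphi_1=O(\Lambda_1)$, $DI_0=o(\Lambda_1)$ and $DE=O(\e\Lambda_1)$. Suppose that $D\varphi_j=O(\Lambda_j)$ and $DI_{j-1}=o(\Lambda_j)$. The chain rule in Lemmas 3 and 4 gives
\begin{equation}\label{rec}
\begin{aligned}
DI_j&=I_{j-1}g'(\varphi_j)D\varphi_j+o(\Lambda_j),\\
D\varphi_{j+1}&=\frac2\e\,\Theta_I(E,I_j,\delta)\,I_{j-1}g'(\varphi_j)D\varphi_j+o(\Lambda_{j+1}).
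\end{aligned}
\end{equation}
In the second line we used that $D\Theta/\e$, $\Theta_EDE/\e$ and the $D$-derivative of the outgoing phase are all $O(\Lambda_j)$. This closes the induction. Integrating $D\varphi_j=O(\Lambda_j)$ against $d\delta/\delta$ from $0$ gives $\varphi_j(\delta)-\varphi_j(0)=O(\Lambda_j)$, which proves (a).

For (b), write $\delta=\zeta\delta_0$ with $\delta_0=h_0L$ and $\zeta\in[1,2]$, and evaluate all $\Lambda_i$ at $\delta_0$. It suffices to argue along subsequences on which $\delta_0$ and each $\Lambda_i$ converge in $[0,\infty]$, and $D\varphi_1/\Lambda_1$ converges uniformly to a function $A(\zeta)$. Such subsequences exist by (\ref{first}). We may take $j$ to be the least index with $\Lambda_j\to\infty$.

The function $A$ has at most one zero. If $\delta_0$ has a positive limit, $A$ is a multiple of $D\Phi$ and has no zero, provided $\delta_n$ is small. Otherwise
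\[
A=\sigma m\kappa\zeta^m+(1-\sigma)r\gamma_r\zeta^r
\]
for some $\sigma\in[0,1]$, with $\sigma=1$ when $m=r$. Iterating (\ref{rec}), we find
\[
\frac{D\varphi_l}{\Lambda_l}=A_l+o(1),\qquad
A_l=A(\zeta)\prod_{i<l}2\Theta_I(E,I_i,\delta)\,I_{i-1}\,g'(\varphi_i).
\]
For small $\delta_n$, $|\Theta_I|$ is bounded below.

We show by induction on $l\ge j$ that $(\varphi_j,\dots,\varphi_l)$ becomes uniform on the torus. First,
\begin{equation}\label{nondeg}
\lim_{\rho\to0}\ \limsup_{L\to\infty}\ \Pr(|A_l|<\rho)=0 .
\end{equation}
To see this, consider the factors $g'(\varphi_i)$, which vanish only where $g=3\pm2\sqrt2$. If $\Lambda_i\to0$, the factor is bounded away from zero by (a) and the hypothesis on $R_i^0$. At most one index, $i=j-1$, has a finite positive limit of $\Lambda_i$. For it, outside a small neighbourhood of the zero of $A$, $\varphi_i$ is monotone on at most two intervals, with $|D\varphi_i|$ bounded above and below. It therefore lies near a zero of $g'$ with small probability. For $j\le i<l$ the same conclusion follows from the induction hypothesis. This proves (\ref{nondeg}).

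Now let $\vartheta=\sum_{i=j}^lk_i\varphi_i$ with integers $k_i$ and $k_l\ne0$. Then $D\vartheta=k_l\Lambda_l(A_l+o(1))$. Fix a large $B$, and cut $[1,2]$ into intervals of length $B/\Lambda_l$, discarding a remainder of length $o(1)$. On each interval $\zeta$, $E$, and all $I_i,\varphi_i$ with $i<l$ vary by $o(1)$, and hence so does $A_l$. Thus $\vartheta$ is affine in $\zeta$ there, up to $o(1)$.

If $|A_l|\ge\rho$ somewhere on the interval, the mean of $e^{i\vartheta}$ over it has modulus at most $4/(B\rho)+o(1)$. Letting $L\to\infty$, then $B\to\infty$, then $\rho\to0$, and using (\ref{nondeg}), we get $\mathbb E\,e^{i\vartheta}\to0$. Characters with $k_l=0$ are covered by the induction hypothesis. Weyl's criterion proves (b).

For (c), put $\delta=0$, $\e=2/L_*^2$ and $L=\zeta L_*$. The initial point is $(\zeta,0,1/\zeta,0)$, with $E=1/2$ and $I_0=1/(2\zeta)+O(\e^2)$. With $D=\zeta\partial_\zeta$, the proof of Lemma 4 gives $D\varphi_1=\e^{-1}(8\zeta^2/3+o(1))$ and $DI_0=O(1)$. Then (\ref{rec}) holds with $\Lambda_i=\e^{-i}$, and the proof of (b) applies with $j=1$.
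\end{proof}

It remains to compute the constants. Ruth's coefficients are $c=(\frac7{24},\frac34,-\frac1{24})$ and $d=(\frac23,-\frac23,1)$. Suzuki's are
\[
c_1=d_3=0.26833010,\qquad c_2=d_2=-0.18799162,\qquad c_3=d_1=0.91966152 .
\]
(The decimals printed in \cite{U} do not sum to one; these values solve the order conditions.) For a three-stage method of order three, put $\Pi=c_1d_1c_2d_2c_3$. The order conditions and $\det M=1$ give
\[
\operatorname{tr}M=2-z^2+\tfrac1{12}z^4-d_3\Pi z^6,\qquad -M_{21}=z-\tfrac16z^3+\Pi z^5 .
\]
For both methods it follows that $m=4$ and
\[
a=\tfrac12d_3\Pi-\tfrac1{720},\qquad b=\Pi-\tfrac1{120}-a,\qquad \kappa=-\tfrac23b-\tfrac{1174}{693}a .
\]

Since $m>r$, we also need $\gamma_3$. In the original variables the $h^3$ term of the modified Hamiltonian is $\alpha V'''(p,p,p)+2\beta\,p\cdot V''\nabla V$, as these two expressions span the brackets of length four. Comparing the momentum increment to first order in $V$, and the entry $M_{22}$, gives
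\[
\alpha=\tfrac16\bigl(c_2d_1^3+c_3(d_1+d_2)^3-\tfrac14\bigr),\qquad
\beta=\tfrac12\bigl(\tfrac1{24}-d_1c_2d_2c_3\bigr).
\]
In scaled variables this term is $\delta^3[2\beta x^4yv+\e p(6\alpha xv^2+4\beta x^3y^2)+O(\e^2)]$. Working modulo $z^4$ in Lemma 2, we take for $T$ the shear $Z=\hat Z-2\beta z^3Y$. Then
\[
I\lambda=4\beta z^3Y^2-\tfrac12Y\hat Z,\qquad
I\lambda_1=\tfrac12Y\hat Z+6\alpha z^3\hat Z^2,\qquad \bar\lambda_1=6\alpha z^3 .
\]
The initial point has $Y=1$ and $\hat Z=2\beta\delta^3$. After the shift of $\psi$, we obtain $\psi_0=-2(\alpha+\beta)\delta^3$ and $p_0=3(\alpha+\beta)\delta^3$. By (\ref{gamma}), $\gamma_3=4(\alpha+\beta)$.

For the leap-frog method in kick--drift--kick form, $\theta=2\arcsin(z/2)$ and $2\cJ=\sqrt{1-z^2/4}$. Table 1 collects the values. Theorem 2 applies to all three methods.

For the two third-order methods, (\ref{thr}) reads $h\ll L^{-(n+2)/2}$ when $n\le4$, and $h\ll L^{-(2n+1)/3}$ when $n\ge4$. Their formal order therefore sets the cost only from the fourth transition on. For the leap-frog method the threshold is $L^{-n-1}$.

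The implied constants in our theorems are not explicit, so a comparison at $L=1000$ is only indicative. At $h=10^{-4}$ the phase error $\kappa h^4L^6/2$ in (\ref{chirp}) is $0.11$ for Ruth's method and $0.026$ for Suzuki's. At $h=10^{-3}$ it is about $1100$ and $265$. This agrees with the threshold reported in \cite{U}, and the common limit law explains why changing the integrator did not remove the effect. Steps with $hL$ between $z_0$ and the linear stability limit are not covered here. Within our range, halving a step that is far above the threshold (\ref{thr}) leaves the limiting distribution of the $n$th excursion ratio unchanged, although the method is stable and the first transition time may already be accurate.

\bigskip
\noindent{\bf Table}
\begin{center}
\begin{small}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccccc}
\hline
method & $r$ & $m$ & $z_0$ & $a$ & $b$ & $\kappa$ & $\gamma_3$\\
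\hline
leap-frog & 2 & 2 & 1.4 & $\frac1{24}$ & $-\frac18$ & $\frac{11}{210}$ & not needed\\
Ruth & 3 & 4 & 1.5 & $\frac{11}{17280}$ & $-\frac{85}{17280}$ & $\frac{599}{272160}$ & $\frac1{27}$\\
Suzuki & 3 & 4 & 1.5 & $-3.128\cdot10^{-4}$ & $0$ & $5.299\cdot10^{-4}$ & $-4.48\cdot10^{-4}$\\
\hline
\end{tabular}
\end{small}
\end{center}
{\bf Table 1:} An admissible $z_0$ and the constants of Theorems 1 and 2, evaluated from the formulas above.

\end{document}
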